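# The Complexity of Exact Equilibria in Min-Max Optimization and Team Zero-Sum Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of computing exact Nash equilibria in team zero-sum games, and of computing points close to them (strong approximation).

We first consider $\mathsf{CLS}_{\mathbb R}$ and $\mathsf{PLS}_{\mathbb R}$, the classes that stand to $\mathsf{CLS}$ and $\mathsf{PLS}$ as $\mathsf{FIXP}$ stands to $\mathsf{PPAD}$. We prove that
$$\mathsf{CLS}_{\mathbb R}=\mathsf{FIXP}\cap\mathsf{PLS}_{\mathbb R},$$
an exact counterpart of the theorem $\mathsf{CLS}=\mathsf{PPAD}\cap\mathsf{PLS}$. Two problems are complete for this class: finding a KKT point of a polynomial given by a circuit, and finding a Nash equilibrium of a 3-player (2 vs. 1) adversarial team game. This answers a question of Anagnostides, Panageas, Sandholm, and Yan (2025). We also show that no black-box reduction makes these problems $\mathsf{FIXP}$-hard.

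A second adversary changes the answer. Nash equilibria of 2 vs. 2 team zero-sum games, and stationary points of polynomial min-max problems with product constraints, are $\mathsf{FIXP}$-complete. All our completeness results hold both for exact computation and for strong approximation.

## 1 Introduction

We study problems of the form
$$\min_{x\in\mathcal X}\max_{y\in\mathcal Y} f(x,y),\tag{1}$$
where $\mathcal X,\mathcal Y$ are compact convex sets and $f$ is continuously differentiable. The solution concept is first-order optimality for both sides.

**Definition 1.1.** A point $(x,y)\in\mathcal X\times\mathcal Y$ is *stationary* for (1) if
$$\langle x'-x,\nabla_xf(x,y)\rangle\ge0\quad\text{and}\quad\langle y'-y,\nabla_yf(x,y)\rangle\le0\qquad\text{for all }(x',y')\in\mathcal X\times\mathcal Y.$$
It is *$\epsilon$-stationary* if these inequalities hold up to an additive $\epsilon$.

Without maximizing variables, stationary points are KKT points. When $f$ is the multilinear utility of a two-team zero-sum game, they are Nash equilibria.

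The complexity of $\epsilon$-stationary points is now understood. Minimization is complete for $\mathsf{CLS}=\mathsf{PPAD}\cap\mathsf{PLS}$ [FGHS23]. So are *adversarial* team games, where one team has a single member [AKP+23, APSY25]. Min-max optimization is $\mathsf{PPAD}$-complete [BC26], even for 2 vs. 2 games [APSY26, BCCH26b].

An $\epsilon$-equilibrium, however, may be far from every equilibrium. To predict play one needs an exact equilibrium, which may be irrational, or a *strong approximation*, meaning a point near one. For general games, Etessami and Yannakakis [EY10] showed that the class $\mathsf{FIXP}$ captures these tasks. For team games and for optimization, their complexity has remained open.

- Anagnostides, Panageas, Sandholm, and Yan [APSY25] name strong approximation as the main remaining question about adversarial team games. They ask whether a natural subclass of $\mathsf{FIXP}$ captures it, and whether it is square-root-sum-hard.
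- Kontogiannis, Panageas, and Pollatos [KPP26] ask for such a subclass for first-order stationary points.
- The open problems of [AKP+23] propose instead that exact equilibria of adversarial team games are $\mathsf{FIXP}$-complete.

### 1.1 Our results

Table 1 summarizes the classification that we obtain.

| Class of problems | $\epsilon$-solutions (prior work) | Exact solutions (this paper) | Even for |
|---|---|---|---|
| Minimization | $\mathsf{CLS}$-complete | $\mathsf{CLS}_{\mathbb R}$-complete | polynomial circuits on a cube |
| Adversarial team games | $\mathsf{CLS}$-complete | $\mathsf{CLS}_{\mathbb R}$-complete | 2 vs. 1 |
| Min-max optimization | $\mathsf{PPAD}$-complete | $\mathsf{FIXP}$-complete | polynomial circuits on a cube |
| Team zero-sum games | $\mathsf{PPAD}$-complete | $\mathsf{FIXP}$-complete | 2 vs. 2 |

*Table 1. The corresponding statements for strong approximation also hold.*

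**Exact local search.** Let $p:[0,1]^n\to\mathbb R$ and $g:[0,1]^n\to[0,1]^n$ be given by circuits over $\{+,-,\times,\max,\min\}$ with rational constants. We use three classes, each defined by a search problem.

- $\mathsf{FIXP}$: find $x$ with $g(x)=x$.
- $\mathsf{PLS}_{\mathbb R}$: given also a rational starting point $x_0$, find $x$ with $p(x)\le p(x_0)$ and $p(g(x))\ge p(x)$.
- $\mathsf{CLS}_{\mathbb R}$: find any $x$ with $p(g(x))\ge p(x)$.

The second problem is local search [JPY88] over the reals, with an initial solution, a cost, and an improvement rule. The third is the problem that defines $\mathsf{CLS}$ [DP11], with the error parameter set to zero.

**Theorem 1.2.** *$\mathsf{CLS}_{\mathbb R}=\mathsf{FIXP}\cap\mathsf{PLS}_{\mathbb R}$. Finding a KKT point over a cube of a polynomial given by an arithmetic circuit is complete for this class.*

**Adversarial team games.** The same class answers the question of [APSY25].

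**Theorem 1.3.** *Finding a Nash equilibrium of an adversarial team game is $\mathsf{CLS}_{\mathbb R}$-complete, even with three players (2 vs. 1).*

In particular, coming within inverse-polynomial *distance* of an equilibrium is hard for PosSLP and for the square root sum problem (Corollary 3.9). By contrast, inverse-polynomial *regret* is achievable in polynomial time [AKP+23].

Theorems 1.2 and 1.3 also show that the $\mathsf{FIXP}$-completeness proposed in [AKP+23] is equivalent to $\mathsf{FIXP}\subseteq\mathsf{PLS}_{\mathbb R}$. We prove that no black-box reduction establishes this inclusion (Proposition 3.10).

**Min-max optimization and team zero-sum games.** With two players on each side, the full difficulty of general games appears.

**Theorem 1.4.** *Finding a stationary point of (1) is $\mathsf{FIXP}$-complete when $\mathcal X,\mathcal Y$ are cubes and $f$ is a polynomial given by an arithmetic circuit. Finding a Nash equilibrium of a team zero-sum game is $\mathsf{FIXP}$-complete, even with four players (2 vs. 2).*

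**Techniques.** The known hardness proofs encode discrete problems, on a grid or through Boolean-like gates. This does not reach $\mathsf{FIXP}$, where a residual may have to be doubly exponentially small before it certifies that a solution is nearby. Our proof uses no discretization, and has three steps.

1. We build a *staircase*. Like the Penrose stairs, this is a periodic family of functions whose stationary values keep descending. The descent fails only at near-solutions of a given instance. A minimizer can build a staircase from local search, and a min-max pair can build one from a fixed-point problem.
2. We lay the staircase along the homotopy curve of a fixed-point problem. All stationary points of the resulting function are near-solutions of one of the two instances.
3. We turn near-solutions into exact ones by minimizing a residual over several small cubes. A dimension argument shows that one of polynomially many radii always works.

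### 1.2 Further related work

The idea of hiding unwanted stationary points inside a second hard instance is due to Fearnley, Goldberg, Hollender, and Savani [FGHS23]. It reappears in [GHJ+24, BC26, APY26], and our staircases are a continuous form of it. The min-max staircase uses the linking term $\langle G(x),y-x\rangle$ of Daskalakis, Skoulakis, and Zampetakis [DSZ21]. It also uses quadratic regularizers of both signs, as do Bernasconi and Castiglioni [BC26].

The homotopy is that of Chow, Mallet-Paret, and Yorke [CMY78]. Simulating infinitesimals by repeated squaring goes back to [EY10, EHMS14]. Using an adversary to force two teammates to agree follows [HMN25, APSY25].

Other work on approximate solutions includes [BR21, APY26] for potential games and [BCCH26a] for query complexity. Our theorems concern exact solutions and strong approximation, and do not subsume the hardness results for $\epsilon$-solutions.

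## 2 Preliminaries

**Notation.** We write $a_+=\max(a,0)$ and $\partial_\xi f=\langle\nabla f,\xi\rangle$. Norms are Euclidean unless marked otherwise. A *box* is a product of compact intervals. Its coordinates are minimizing unless declared maximizing. We use the $C^1$ step functions
$$\sigma(a)=2a_+^2-4(a-\tfrac12)_+^2+2(a-1)_+^2,\qquad \bar\sigma(a)=2\sigma(\tfrac{a+1}2)-1 .$$
The first rises from $0$ to $1$ on $[0,1]$. The second is odd and rises from $-1$ to $1$ on $[-1,1]$. Each has positive derivative inside its interval and is constant on either side.

**Circuits.** An *arithmetic* circuit uses $+,-,\times$ and rational constants. An *algebraic* circuit may also use $\max$ and $\min$. A *rational* circuit is an arithmetic circuit with divisions whose denominators do not vanish on the domain. A *smooth* circuit is a rational circuit that may also use the gate $a\mapsto a_+^2$, so it computes a $C^1$ function. Derivatives of rational circuits, and determinants [Ber84], have rational circuits of polynomial size.

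**Problems and reductions.** FixedPoint, LocalOpt, and ContLocalOpt denote the three problems of Section 1.1, in that order. The range of $g$ is enforced by clipping. MinMax asks for a stationary point of an arithmetic circuit on $[-1,1]^d$, and KKT is its special case without maximizing variables. Games are given in normal form with rational payoffs.

All reductions between these problems are the *SL-reductions* of [EY10]. The instance map runs in polynomial time. Each coordinate of the decoded solution is an affine function of one coordinate of the target solution, with rational coefficients computed in polynomial time. Each class is the closure of its defining problem under such reductions. By [EY10], this gives the usual class $\mathsf{FIXP}$, which contains Nash equilibrium computation.

The *strong approximation* of a problem asks, given $\delta>0$ in binary, for a rational point within $\delta$ of a solution. For a class $\mathsf C$, let $\mathsf C_a$ consist of the discrete search problems that reduce in polynomial time to the strong approximation of its defining problem. An SL-reduction also reduces the strong approximations, so $\mathsf C$-completeness gives $\mathsf C_a$-completeness.

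For example, $\mathsf{PLS}\subseteq(\mathsf{PLS}_{\mathbb R})_a$. Take a local search instance on $\{0,1\}^n$ with costs in $[0,C]$. Feed its circuits the numbers $3x_i-1$ clipped to $[0,1]$, and evaluate Boolean gates by $\min$, $\max$, and $1-a$. Add $4C\max_i\min(x_i,1-x_i)$ to the cost and start at a vertex. Every solution is then within $\ell_\infty$-distance $1/4$ of a local optimum.

**Small constants.** We use standard facts about semialgebraic sets and functions [BCR98, vdD98]: semialgebraic choice, dimension theory, and piecewise smoothness and monotonicity, uniformly in parameters. The next lemma lets us choose constants by compactness arguments. We say that a statement holds *for $\epsilon_1\gg\dots\gg\epsilon_k$* if it holds for all small $\epsilon_1>0$, then for all $\epsilon_2>0$ small enough given $\epsilon_1$, and so on.

**Lemma 2.1.** *Let $\Phi(\epsilon_1,\dots,\epsilon_k)$ be a first-order formula over the reals of length $s$, with a bounded number of quantifier alternations. Suppose that $\Phi$ holds for $\epsilon_1\gg\dots\gg\epsilon_k$, or almost everywhere in some cube $(0,\delta)^k$. Then $\Phi$ holds at $\epsilon_j=2^{-2^{jM}}$, where $M$ is a fixed polynomial in $s$.*

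These numbers and their reciprocals have arithmetic circuits of polynomial size. Whenever we choose a constant *small*, *large*, or *generic*, we apply Lemma 2.1 to the property required of it. Values and derivatives of circuits are expressed by quantifying over their gates, so each such property has a formula of polynomial length with boundedly many alternations. Every reduction makes a bounded number of successive choices, and therefore runs in polynomial time.

Accordingly, "construct" means "construct in polynomial time". Constants and endpoints of boxes may be given by circuits, and sets are given by formulas of the above kind.

**Lemma 2.2.**

*(a) Given an algebraic circuit on a box and $\delta>0$, we can construct a rational circuit that is uniformly within $\delta$ of it.*

*(b) Let $f$ be a smooth circuit on a box $W$ whose stationary points lie in a relatively open set $O$. We can construct an arithmetic circuit on $W\times I$, with one new minimizing variable in an interval $I$, whose stationary points lie in $O\times I$.*

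Both lemmas are proved in Appendix A.1. In (a), if the given map takes values in $[0,1]^n$, shrinking toward the center makes the approximation take values in $(0,1)^n$.

## 3 Complexity of adversarial team games

The main task is to reduce to KKT the problem of solving either a FixedPoint instance or a LocalOpt instance. We allow maximizing variables throughout, so that Section 4 can reuse the lemmas.

### 3.1 A staircase from local search

**Definition 3.1.** Let $W$ be a box and $O\subseteq W$ relatively open. A *staircase for $O$* is a $C^1$ function $E:\mathbb R\times W\to[-\frac1{10},\frac1{10}]$ such that:

- $E(\theta+4,w)=E(\theta,w)$;
- a smooth circuit computes $E$ on $[-3,3]\times W$;
- $\partial_\theta E(\theta,w)<0$ whenever $w\notin O$ is a stationary point of $E(\theta,\cdot)$.

The set $O$ will consist of near-solutions. We obtain both of our staircases by moving two coefficients around a rectangle.

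**Lemma 3.2.** *Let $A$ and $B\ge0$ be smooth circuits on $W$, and let $m_0\in\{0,-1\}$. Suppose that for all $(m,\nu)\in[m_0,1]\times[0,1]$, every stationary point $w\notin O$ of $mB+\nu A$ satisfies:*

1. *if $\nu=0$ and $m\ne0$, then $B(w)=0$;*
2. *if $m=1$ and $\nu>0$, then $A(w)\le0$;*
3. *if $\nu=1$, then $B(w)>0$;*
4. *if $m=m_0$ and $\nu>0$, then $A(w)\ge0$.*

*Then we can construct a staircase for $O$.*

*Proof.* On $[0,4]$ define
$$\mu(\theta)=\sigma(\theta)-\sigma(\theta-2),\qquad \nu(\theta)=\sigma(\theta-1)-\sigma(\theta-3),\qquad \chi(\theta)=4\sigma(10\theta-21)-\theta,$$
and extend these functions periodically. Put $m=\mu$ if $m_0=0$, and $m=(2\mu-1)^3$ otherwise. In both cases $m'=0$ wherever $m=0$.

Let $E_0=m(\theta)B+\nu(\theta)A$. On the four unit intervals, $m$ rises, $\nu$ rises, $m$ falls, and $\nu$ falls. The four hypotheses therefore give $\partial_\theta E_0=m'B+\nu'A\le0$ at every stationary point outside $O$.

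For $\theta\in[2.1,2.2]$ the inequality is strict. By compactness, the derivative is bounded away from zero there. Elsewhere in the period, $\chi'=-1$. Hence $E_0+\epsilon\chi$ has the required descent for small $\epsilon$, and a small positive multiple of it has the required range.

Finally, a $C^1$ piecewise polynomial is a polynomial plus polynomial multiples of terms $(\theta-k)_+^2$. This gives the smooth circuit. ∎

For a LocalOpt instance, define
$$\operatorname{res}(x)=\max\{0,\ p(x)-p(x_0),\ p(x)-p(g(x))\}.$$
Its zeros are the solutions. We simulate the iteration of $g$ with two registers and a clock $s$ that runs around a circle. In one half-turn $y$ is set to $g(x)$, and in the other $x$ is set to $g(y)$.

**Lemma 3.3.** *Given a LocalOpt instance and $\gamma>0$, we can construct a staircase on $W=[-2,2]^2\times[0,1]^{2n}$, with all variables minimizing, for*
$$O=\{(s,x,y):\operatorname{res}(x)<\gamma\text{ or }\operatorname{res}(y)<\gamma\}.$$

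*Proof.* By Lemma 2.2(a), after halving $\gamma$ we may assume that $p$ and $g$ are rational circuits. A staircase for a set is also one for any larger open set. We may also assume $p(x_0)=0$. Let $\lambda=\frac12(1+\bar\sigma(s_1/0.9))$, and define
$$q=\lambda p(x)+(1-\lambda)p(y)+L(s_2)_+^2\|y-g(x)\|^2+L(-s_2)_+^2\|x-g(y)\|^2-\kappa s_1s_2+L(\|s\|^2-1)^2 .$$
Here $\kappa\le\gamma/4$ is small, and then $L$ is large. The point $w_0=((1,0),x_0,x_0)$ has $q(w_0)=0$.

*Claim: every stationary point of $q$ with $q\le\gamma/4$ lies in $O$.*

Suppose that such a point lies outside $O$. Since $L$ is large, $|\|s\|^2-1|\le0.01$. Thus $s$ is interior, and the rotational derivative $Dq=s_1\partial_{s_2}q-s_2\partial_{s_1}q$ vanishes. By the symmetry $(s,x,y)\mapsto(-s,y,x)$, assume $s_2\ge0$. Then
$$Dq=-s_2\lambda'(s_1)\,(p(x)-p(y))+2Ls_1s_2\|y-g(x)\|^2-\kappa(s_1^2-s_2^2).\tag{2}$$
The last term is at most $-\kappa/4$ when $|s_1|\ge0.8$.

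First let $|s_1|\ge0.9$, so that the first term of (2) vanishes. If $s_1s_2>0$, then $\lambda=1$, and stationarity in $y$ gives $y=g(x)$. So the second term is never positive, and $Dq<0$.

Now let $|s_1|<0.9$, so that $s_2^2\ge0.18$. Let $G$ bound $\|\nabla p\|$. Stationarity of $y$ in the direction $g(x)-y$ gives $\|y-g(x)\|\le3G/L$. The second term of (2) is therefore $O(G^2/L)$. Moreover $p(x)-p(y)\ge\gamma/2$, because $\operatorname{res}(x)\ge\gamma$ leaves two cases:

- If $p(x)\ge\gamma$, then $\lambda p(x)+(1-\lambda)p(y)\le q+\kappa\le\gamma/2$ forces $p(y)\le\gamma/2$.
- Otherwise $p(x)-p(g(x))\ge\gamma$, and $|p(y)-p(g(x))|\le3G^2/L\le\gamma/2$.

So the first term of (2) is nonpositive. When $|s_1|\le0.8$ it is at most $-c\gamma$, for an absolute constant $c>0$. Hence
$$Dq\le-c\gamma+2\kappa+O(G^2/L)\quad\text{or}\quad Dq\le-\kappa/4+O(G^2/L).$$
Both bounds are negative. This contradiction proves the claim.

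Apply Lemma 3.2 with $m_0=0$, $B=\|w-w_0\|^2$, and $A=-(\gamma/4-q)_+^2$. Conditions 1 and 2 are immediate. Where $q<\gamma/4$, the gradient of $A$ is a positive multiple of that of $q$. By the claim, every stationary point of $A$ outside $O$ therefore has $A=0$, which gives condition 4. For condition 3, if $B(w)=0$ then $w=w_0$ and $\nabla B(w)=0$. So $w_0$ is stationary for $A$. Since $A(w_0)<0$, it lies in $O$. ∎

### 3.2 Following a homotopy path

A fixed-point problem supplies an oriented curve with one known end, all of whose other ends are solutions. We dig a narrow valley along this curve, and use a staircase to make the valley descend forward. A ridge separates the valley from the rest of the domain. A second staircase makes the ridge descend backward. The ridge disappears near the known end, so the surrounding landscape drains into the valley.

**Proposition 3.4.** *Given a FixedPoint instance $F$, a constant $\gamma>0$, and a staircase for $O\subseteq W$, we can construct a smooth circuit $f(y,t,r,w,w')$ on $[0,1]^{n+2}\times W\times W$, with $y,t,r$ minimizing, such that every stationary point satisfies*
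$$\|F(y)-y\|_\infty<\gamma,\quad\text{or}\quad w\in O,\quad\text{or}\quad w'\in O.$$

*Proof.* After halving $\gamma$, we may assume that $F$ is a rational circuit with values in $(0,1)^n$.

**The curve.** Write $z=(y,t)$. For $v\in(0,1)^n$, let
$$H(z)=y-(1-t)v-tF(y),\qquad b(z)=\frac{t+\|y-v\|^2}{10(n+1)}\in[0,\tfrac1{10}].$$
Let $\tau(z)$ be the vector of signed maximal minors of $DH(z)$, with signs chosen so that $DH\,\tau=0$ and $\tau_t=\det D_yH$. For $l\in(0,1)^{n+1}$, put
$$\ell(z)=\frac{\langle l,z\rangle}{n+1}\in[0,1],\qquad a_1=\partial_\tau\ell,\qquad a_2=\partial_\tau a_1 .$$

Apply Sard's theorem to $(y-tF(y))/(1-t)$. For almost every $v$, the matrix $DH$ has rank $n$ at all zeros of $H$ with $t<1$. These zeros then form a smooth curve with nonvanishing tangent $\tau$. For almost every $l$, the restriction of $\ell$ to this curve is a Morse function, so $a_1$ and $a_2$ have no common zero on it. Fix such a generic pair $(v,l)$.

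Define the compact set
$$\mathcal N=\{z\in[0,1]^{n+1}:\ \|H(z)\|\le\epsilon,\ \|F(y)-y\|_\infty\ge\gamma\}.$$
For small $\epsilon$, every $z\in\mathcal N$ has the following properties.

- (N1) $y\in(0,1)^n$, $t<1$, and $DH$ has rank $n$.
- (N2) $\max(|a_1|,|a_2|)>\epsilon$.
- (N3) If $t\le\epsilon$, then $\tau_t>0$ and $\partial_\tau b>0$.

Indeed, as $\epsilon\to0$, points of $\mathcal N$ accumulate only at zeros of $H$ that are not fixed points. Such zeros have $t<1$ and $y\in(0,1)^n$, which gives (N1) and (N2). The points with $t\le\epsilon$ accumulate only at $z_0=(v,0)$. There $\tau_t=1$ and $\partial_\tau b>0$, which gives (N3).

**A phase along the curve.** Put $S=\bar\sigma(a_1/\epsilon)$, $C=\bar\sigma(a_2/\epsilon)$, and $\Theta_\pm=S\cdot(\ell\pm2)\in[-3,3]$. Define
$$U(z,w)=\tfrac{1+C}2E(\Theta_+,w)+\tfrac{1-C}2E(\Theta_-,w).$$
Near each $z\in\mathcal N$, we have $U=E(\Theta,w)$ for some $\Theta\in\{\Theta_+,\Theta_-\}$ with $\partial_\tau\Theta(z)>0$. There are two cases.

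- If $|a_1|>\epsilon$, then $S=\operatorname{sign}a_1$ locally. So $\Theta_+-\Theta_-=\pm4$, and periodicity gives $U=E(\Theta_+,w)$. Here $\partial_\tau\Theta_+=|a_1|>0$.
- Otherwise $|a_2|>\epsilon$ by (N2), so $C=\operatorname{sign}a_2$ locally and $\Theta=S\cdot(\ell+2C)$. Then
$$\partial_\tau\Theta=\bar\sigma'(a_1/\epsilon)\,\frac{a_2}\epsilon\,(\ell+2C)+Sa_1 .$$
Both terms are nonnegative. The first is positive if $a_1=0$, and the second is positive if $a_1\neq0$.

Consequently, for $z\in\mathcal N$, we have $\partial_\tau U<0$ whenever $w\notin O$ is stationary for $U(z,\cdot)$.

Define $V$ like $U$, but with $E(-\theta,w)$ in place of $E(\theta,w)$. By compactness there is $\kappa>0$ such that $\partial_\tau V\ge\kappa$ whenever $z\in\mathcal N$ and $w'\notin O$ is stationary for $V(z,\cdot)$.

**The objective.** Choose $\alpha\in(0,1]$ so that $\alpha|\partial_\tau U|\le\kappa/4$ and $\alpha|\partial_\tau b|<\kappa/16$ everywhere. Let $K=4\sigma(t/\epsilon)$ and $Q=\|H\|^2/\eta$, where $\eta$ is small and chosen last. Set
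$$f=(1-r)\,\alpha b(z)+r\,\big(Q(z)-1+\alpha U(z,w)\big)+r(1-r)\,\big(K(z)+V(z,w')\big).$$
Since $|b|,|U|,|V|\le\frac1{10}$, we have
$$\partial_rf=Q-1+(1-2r)K+e,\qquad |e|\le0.3.\tag{3}$$
Suppose that some stationary point violates all three conclusions.

If $r=0$, then $z$ is stationary for $b$, so $z=z_0$. There $Q=K=0$, and (3) gives $\partial_rf<0$, a contradiction. Thus $r>0$ and $\partial_rf\le0$. By (3), $Q\le5.3$, so $z\in\mathcal N$ for small $\eta$. Also, $w$ is stationary for $U(z,\cdot)$. If $r<1$, then $w'$ is stationary for $V(z,\cdot)$ and $\partial_rf=0$. Recall that $\partial_\tau Q=0$ everywhere.

*Case 1: $r=1$.* The direction $\tau$ is feasible by (N1) and (N3). But $\partial_\tau f=\alpha\,\partial_\tau U<0$, a contradiction.

*Case 2: $r<1$, and either $r\ge\frac12$ or $t=0$.* By (3), $Q\ge0.7$. By (N1), there is a direction $\xi$ with $DH\,\xi=-H/\|H\|$ whose norm is bounded independently of $\eta$. If $t=0$, then $H=y-v$, and we take $\xi=(-H/\|H\|,0)$. The direction is feasible, and
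$$\partial_\xi f=(1-r)\alpha\,\partial_\xi b+r\big(-2\sqrt{Q/\eta}+O(1)\big),$$
with constants independent of $\eta$. The first term is nonpositive if $t=0$, and is $O(r)$ if $r\ge\frac12$. So $\partial_\xi f<0$ for small $\eta$, a contradiction.

*Case 3: $r<\frac12$ and $t>0$.* Now $z$ is interior, so $\partial_\tau f=0$. By (N3), $\partial_\tau K\ge0$. Hence
$$\partial_\tau f\ge(1-r)\alpha\,\partial_\tau b+r\kappa/4 .$$
If $t\le\epsilon$, this is positive by (N3). If $t>\epsilon$, then $K=4$, and (3) gives $r>\frac14$. The bound is then positive by the choice of $\alpha$. This final contradiction completes the proof. ∎

### 3.3 From approximate to exact solutions

Let $R:\mathbb R^N\to[0,\infty)$ be a smooth circuit with a nonempty compact zero set $Z$. Given a point $c$ near $Z$, we try to reach $Z$ by minimizing $R$ over a small cube around $c$. Call $\rho>0$ *good for $c$* if $R(c+\rho v)=0$ at every stationary point of $v\mapsto R(c+\rho v)$ on $[-1,1]^N$.

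A single radius can fail, since another part of $Z$ may pass just outside the cube. A short list of radii suffices.

**Lemma 3.5.** *We can construct $\rho_1,\dots,\rho_{N+1},\delta\in(0,1)$ such that, whenever $\operatorname{dist}(c,Z)<\delta$, some $\rho_i$ is good for $c$.*

The proof is in Appendix A.2. To obtain an SL-reduction, we must also make the objective select a successful radius.

**Proposition 3.6.** *Consider a total search problem whose solutions are the zeros of a nonnegative algebraic circuit $\operatorname{res}$ on a box $X$ with rational endpoints given in binary. Suppose that, given $\gamma>0$, we can construct a smooth circuit $f$ on a box and algebraic circuits $\pi_1,\dots,\pi_k$ with values in $X$, such that every stationary point $\xi$ of $f$ has $\operatorname{res}(\pi_j(\xi))<\gamma$ for some $j$.*

*Then the problem reduces to MinMax. If $f$ has no maximizing variables, it reduces to KKT.*

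*Proof.* Let $\Lambda(x)\in\mathbb R^N$ list the inputs and gate values of $\operatorname{res}$ at $x$. Let $R(u)$ be the sum of the squared violations of the following conditions: the inputs lie in $X$, all gates are correct, and the output is zero. A gate $u_k=\max(u_i,u_j)$ contributes
$$(u_i-u_k)_+^2+(u_j-u_k)_+^2+(u_k-u_i)^2(u_k-u_j)^2,$$
and $\min$ is treated similarly. The zero set $Z$ of $R$ is the image of the solution set under $\Lambda$.

Take $\rho_i$ and $\delta$ from Lemma 3.5. Choose $\gamma$ so that $\operatorname{res}(x)<\gamma$ implies $\operatorname{dist}(\Lambda(x),Z)<\delta/2$. All variables added below are minimizing.

*Step 1: store the candidates.* Let $\Lambda_j$ be a rational circuit within $\delta/2$ of $\Lambda\circ\pi_j$. Add to $f$ the terms $\|c_j-\Lambda_j(\xi)\|^2$. The new variable $c_j$ ranges over a box that contains the range of $\Lambda_j$ in its interior. For its input coordinates, use $X$ enlarged by $1$.

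At a stationary point, the new terms vanish together with their gradients. Every stationary point therefore satisfies the open condition

> $(*)$ each $c_j$ is interior to its box, and $\operatorname{dist}(c_j,Z)<\delta$ for some $j$.

By Lemma 2.2(b), we obtain an arithmetic circuit $P$ whose stationary points also satisfy $(*)$.

*Step 2: create a gap.* The function $v\mapsto R(c+\rho_iv)$ has finitely many stationary values, since it is constant on each connected component of its stationary set within an open face. Let $\operatorname{gap}_i(c)$ be the least positive stationary value, capped at $1$ (and equal to $1$ if there is none). These functions are positive and semialgebraic. They are therefore continuous outside a closed semialgebraic set $\Sigma\subset\mathbb R^N$ of dimension less than $N$.

Add a small linear term with coefficient vector $l$ to $P$. By compactness, $(*)$ persists. We claim that for almost every such $l$, no stationary point has any $c_j\in\Sigma$.

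A stationary point $\omega$ in an open face $\Phi$ of the box satisfies $l\in-\nabla P(\omega)+\Phi^\perp$. By $(*)$, the face leaves $c_j$ free. So the condition $c_j\in\Sigma$ confines $\omega$ to a set of dimension less than $\dim\Phi$. The corresponding vectors $l$ form a null set, as claimed.

Choose $l$ generic, so that each $\operatorname{gap}_i$ is locally bounded away from zero at every $c_j$ of every stationary point. By compactness, there is $\zeta>0$ such that, for small $\epsilon$, every $\epsilon$-stationary point satisfies $(*)$ and has $\operatorname{gap}_i(c_j)>\zeta$ for all $i,j$.

*Step 3: minimize the residual.* Introduce $v_{ij}\in[-1,1]^N$ and $e_{ij}\in[0,1]$. With $R_{ij}=R(c_j+\rho_iv_{ij})$, add
$$\kappa\sum_{i,j}\big((1+e_{ij})R_{ij}-\zeta e_{ij}\big).$$
For small $\kappa$, the old variables are $\epsilon$-stationary at every stationary point of the new objective. Each $v_{ij}$ is exactly stationary for $R_{ij}$. Hence each $R_{ij}$ is zero or exceeds $\zeta$. By Lemma 3.5, at least one is zero. Stationarity in $e_{ij}$ gives $e_{ij}=1$ if $R_{ij}=0$, and $e_{ij}=0$ otherwise.

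To make the objective polynomial, replace each term $a_+^2$ of $R_{ij}$ by $(a+s)^2$, with a new variable $s\in[0,B]$ and $B$ large. These terms have positive coefficients, so stationarity gives $a+s=a_+$. The value and the gradient in the other variables are thus unchanged.

*Step 4: select a solution.* Index the pairs $(i,j)$ by $h=1,2,\dots$, and let $x_h$ be the input coordinates of $c_j+\rho_iv_{ij}$. Add
$$\Big\|o-\sum_h e_h\prod_{h'<h}(1-e_{h'})\,x_h\Big\|^2 .$$
The weights are nonnegative and sum to at most one. So $o$ can range over a box of polynomial bit length that contains all values of the sum. At stationary points, this term vanishes together with its gradient. Thus $o$ equals the first $x_h$ with zero residual, which is an exact solution.

Rescaling all intervals to $[-1,1]$ completes the reduction. ∎

### 3.4 From polynomials to games

We next let two teammates evaluate a circuit while an adversary checks the gates. Each teammate holds a copy of all gate values, so a product of two values is bilinear. For $N\ge1$, define the simplex
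$$\mathcal S_N=\Big\{u\in\mathbb R^N:\ u_k\ge-2\text{ for all }k,\ \ \sum_k(u_k+2)\le4N\Big\}.$$
It contains $[-1,1]^N$ in its interior. We identify it with the mixed strategies over $N+1$ actions, where action $k\le N$ has probability $(u_k+2)/(4N)$.

**Lemma 3.7.** *Let $P(x,y)$ be an arithmetic circuit, with $x\in[-1,1]^n$ minimizing and $y\in\mathcal S_m$ maximizing. Finding a stationary point of $P$ reduces to finding a Nash equilibrium of a 2 vs. 2 game. If there is no $y$, it reduces to a 2 vs. 1 game.*

*Proof.* First normalize the circuit. Represent each value as $A/T$, where $|A|\le1$ and $T\in(0,1]$ is a constant, both computed by gates. Products are handled componentwise, and sums by
$$\frac{A_1}{T_1}\pm\frac{A_2}{T_2}=\frac{(A_1T_2\pm A_2T_1)/2}{T_1T_2/2}.$$
We obtain a circuit with values $u_1,\dots,u_N\in[-1,1]$. Its first $n$ values are $x$, and $u_N$ is a positive constant times $P$. For $k>n$ we have $u_k=G_k(u,u,y)$, where $G_k(u,u',y)$ is a constant, or $y_i/(4m)$, or $(u_i\pm u_j)/2$, or $u_iu'_j$, with $i,j<k$ in the last two cases.

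Put $D=4N$ and $\omega_k=(8D)^{-k}$. The minimizers choose $u,u'\in\mathcal S_N$. One maximizer chooses a distribution $z$ over the tests $h_j$ in the list
$$0,\qquad \omega_k(\pm u_k-1)\ \ (k\le n),\qquad \pm\omega_k(u_k-G_k(u,u',y))\ \ (k>n),\qquad \pm\omega_k(u'_k-u_k)\ \ (k\le N).$$
The other maximizer, if present, chooses $y$. The maximizers' utility is
$$\omega_{N+1}u_N+\sum_jz_jh_j(u,u',y).$$
It is affine in each player's strategy, and its payoffs have polynomial bit length.

At an equilibrium, let $v=\max_jh_j\ge0$. The distribution $z$ is supported on tests of value $v$. Suppose $v>0$. Let $u^*$ be the correct evaluation of the circuit at $y$ and at $(u_1,\dots,u_n)$ clipped to $[-1,1]^n$. Put $d=u^*-u$ and $d'=u^*-u'$.

By induction, $|d_k|\le2v/\omega_k$ and $|d'_k|\le3v/\omega_k$. For inputs, the tests give this directly. For a gate, the earlier errors change $G_k$ by at most $3Dv/\omega_{k-1}\le v/\omega_k$. The gate test and the copy test each add at most $v/\omega_k$.

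Every test is nonpositive at $(u^*,u^*)$. Hence an affine test of value $v$ has derivative at most $-v$ in the direction $(d,d')$. A product test of value $v$ has derivative at most
$$-v+\omega_k|d_id'_j|\le-v+\omega_kD\cdot3v/\omega_{k-1}=-5v/8 .$$
The term $\omega_{N+1}u_N$ has derivative at most $v/4$. So the utility has negative derivative, and one of the two minimizers has a profitable deviation. We conclude that $v=0$.

Thus $u=u'$ is a correct evaluation at some $x\in[-1,1]^n$. This point is interior to $\mathcal S_N$, so the gradient of the utility in $(u,u')$ vanishes.

Move $x$ in a feasible direction and recompute both copies of the circuit. The gate and copy tests stay zero. The input tests in the support of $z$ are tight, so they cannot increase. Therefore $P$ has nonnegative derivative in this direction.

If instead we move $y$ and recompute, all tests stay constant. The derivative of $P$ is then a positive multiple of the derivative of the utility in $y$ alone, which is nonpositive. So $(x,y)$ is stationary. ∎

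### 3.5 Completeness

One more reduction is needed. Its proof, in Appendix A.3, smooths the adversary's best response and applies Proposition 3.6.

**Lemma 3.8.** *Finding a Nash equilibrium of an adversarial team game, with any number of team members, reduces to KKT.*

*Proof of Theorems 1.2 and 1.3.* A fixed point of $g$ solves ContLocalOpt. So does a solution of LocalOpt with any starting point. Hence $\mathsf{CLS}_{\mathbb R}\subseteq\mathsf{FIXP}\cap\mathsf{PLS}_{\mathbb R}$.

Next, KKT reduces to ContLocalOpt. Take $p=P$, and let $g$ be a projected gradient step of size $1/L$, where $L$ exceeds the Lipschitz constant of $\nabla P$. Then $p(g(x))\le p(x)-\frac L2\|g(x)-x\|^2$. Every solution is thus a fixed point of $g$, and hence a KKT point.

Now let a problem reduce to FixedPoint and to LocalOpt, with affine decoders $D_1$ and $D_2$. Let $\operatorname{res}_1(x)=\|F(x)-x\|_\infty$, and let $\operatorname{res}_2$ be the residual of Section 3.1. Define
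$$\operatorname{res}(x^1,x^2,o)=\min_{i=1,2}\big(\operatorname{res}_i(x^i)+\|o-D_i(x^i)\|_\infty\big),$$
where $o$ ranges over a box containing the ranges of both decoders. At every zero, $o$ solves the given problem.

Apply Proposition 3.4 to the staircase of Lemma 3.3. The result has no maximizing variables. At each of its stationary points, either $y$ has $\operatorname{res}_1(y)<\gamma$, or one of the four registers $x$ in $w,w'$ has $\operatorname{res}_2(x)<\gamma$. Use the candidate $(y,0,D_1(y))$ and the four candidates $(0,x,D_2(x))$. Proposition 3.6 then gives a reduction to KKT. This proves Theorem 1.2, and Lemmas 3.7 and 3.8 give Theorem 1.3. ∎

The identity also holds for the discrete classes:
$$(\mathsf{CLS}_{\mathbb R})_a=\mathsf{FIXP}_a\cap(\mathsf{PLS}_{\mathbb R})_a .$$
To see this, take $D_1(x)=(0,x,0)$ and $D_2(x)=(1,0,x)$ above. A strong approximation of $o$ then identifies one of the two instances and strongly approximates a solution of it.

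PosSLP asks whether an integer given by an arithmetic circuit is positive. The square root sum problem lies in $\mathsf P^{\mathrm{PosSLP}}$ [ABKM09].

**Corollary 3.9.** *Finding a point within inverse-polynomial distance of a Nash equilibrium of a 2 vs. 1 game is hard for PosSLP, and hence, under Turing reductions, for the square root sum problem.*

*Proof.* For an integer $J$, the only KKT point of $(1-2J)x$ on $[-1,1]$ is $1$ if $J>0$, and $-1$ otherwise. In every equilibrium of the game of Lemma 3.7, the first action of the first player has probability $3/(4N)$ in the former case and $1/(4N)$ in the latter. ∎

### 3.6 A black-box separation from FIXP

Since $\mathsf{PPAD}\subseteq\mathsf{FIXP}_a$ [EY10], $\mathsf{FIXP}$-hardness of adversarial team games would give a reduction from EndOfLine to LocalOpt. We rule out black-box reductions of this kind, even with infinite precision. The argument adapts the separation of $\mathsf{PPAD}$ from $\mathsf{PLS}$ (see [BM04]).

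An EndOfLine instance is a directed graph $G$ on $\{1,\dots,V\}$ with in- and out-degrees at most one. Vertex $1$ has a successor and no predecessor. A solution is another vertex with exactly one incident edge. A query to a vertex reveals its incident edges.

A *reduction of depth $d$* assigns to each $G$ a continuous cost $p_G$ on a fixed cube, a self-map $g_G$, a starting point $x_G$, and a decoder $D_G$ that sends solutions to solutions. Each of $x_G$, $p_G(x)$, $g_G(x)$, and $D_G(x)$ must be computable with $d$ queries, for every real point $x$. Computation between queries is unrestricted.

**Proposition 3.10.** *Every such reduction has $d>(V-5)/18$.*

*Proof.* Suppose $V\ge18d+5$. Call a transcript *harmless* if it is consistent with some instance, and each queried vertex has a successor and, unless it is vertex $1$, a predecessor. By supplying fresh neighbors, we can extend a harmless transcript harmlessly up to a total of $6d+1$ queries.

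Let $m$ be the infimum of the outputs of the procedure for $p(x)$, over all $x$ and all harmless runs. There are finitely many transcripts. So some sequence $x_i\to x^*$ approaches $m$ with a common transcript $T$. By continuity, $p_G(x^*)=m$ for every $G$ consistent with $T$.

Extend $T$ harmlessly through the computations of $g(x^*)$, $p(g(x^*))$, $x_G$, $p(x_G)$, and $D(x^*)$. Then query the vertex $D(x^*)$. The two new costs come from harmless runs, so both are at least $m$. For any consistent $G$, the point $x^*$ therefore solves LocalOpt, while $D(x^*)$ does not solve $G$. ∎

## 4 Complexity of equilibria in min-max optimization

Local search entered Section 3 only through the staircase. We now show that maximizing variables make it unnecessary.

### 4.1 A staircase from fixed points

**Lemma 4.1.** *Given a FixedPoint instance $F$ and $\gamma>0$, we can construct a staircase on $W=[0,1]^n\times[0,1]^n$, with $x$ minimizing and $y$ maximizing, for $O=\{(x,y):\|F(x)-x\|_\infty<\gamma\}$.*

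*Proof.* Let $\tilde F$ be a rational self-map of the cube within $\gamma/2$ of $F$. Put $G(x)=\tilde F(x)-x$, and let $L>0$ bound the operator norm of $DG$. With $d=y-x$, set
$$A=\langle G(x),d\rangle,\qquad B=L\|d\|^2,\qquad m_0=-1 .$$
At a stationary point of $mB+\nu A$, neither side gains by moving toward the other. This gives
$$2mB+\nu A\le\nu\langle d,DG(x)\,d\rangle\le\nu B\qquad\text{and}\qquad 2mB+\nu A\ge0 .\tag{4}$$
We check the four conditions of Lemma 3.2.

1. If $\nu=0$, then (4) gives $mB=0$.
2. If $m=1$, then (4) gives $\nu A\le-B\le0$.
3. If $\nu=1$ and $B=0$, then $y=x$ and the gradient in $y$ is $G(x)$. The direction $G(x)$ is feasible for $y$, so $\|G(x)\|^2\le0$. Hence $(x,y)\in O$.
4. If $m=-1$, then (4) gives $\nu A\ge2B\ge0$. ∎

### 4.2 Team zero-sum games

*Proof of Theorem 1.4.* Both problems lie in $\mathsf{FIXP}$. For games this is shown in [EY10]. For MinMax, the stationary points are the fixed points of projected gradient descent/ascent.

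For hardness, use the same FixedPoint instance in Lemma 4.1 and in Proposition 3.4. At every stationary point of the resulting function, one of three blocks of variables has fixed-point residual below $\gamma$. By Proposition 3.6, FixedPoint reduces to MinMax.

It remains to reduce MinMax to 2 vs. 2 games. To apply Lemma 3.7, we enlarge the maximizer's cube $[-1,1]^m$ to $\mathcal S_m$, and let the minimizer enforce the old constraints. Set
$$P'=P(x,y)+M\sum_i(1+\lambda_i)(1-y_i^2),$$
where $\lambda\in[-1,1]^m$ is minimizing and $M$ exceeds $\|\nabla_yP\|_\infty$ on the enlarged domain.

Consider a stationary point of $P'$. If $|y_i|>1$, then $\lambda_i=1$, and $\partial_{y_i}P'$ has the sign opposite to $y_i$. The maximizer would then gain by moving toward the projection of $y$ onto the cube. So $y$ lies in the cube, and hence in the interior of $\mathcal S_m$. It follows that
$$\partial_{y_i}P=2M(1+\lambda_i)y_i,\qquad\text{with }\lambda_i=-1\text{ whenever }|y_i|<1.$$
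These are the stationarity conditions for $y$ on the cube. The conditions for $x$ are unchanged. Lemma 3.7 completes the proof. ∎

## 5 Conclusion and open problems

The exact complexity of team zero-sum games is now classified by team size. One player on each side gives linear programming. A larger team against one adversary gives $\mathsf{FIXP}\cap\mathsf{PLS}_{\mathbb R}$. Two or more players on each side give all of $\mathsf{FIXP}$. The separation of the last two classes is proved only in the black-box model.

Several questions remain. Are exact mixed equilibria of congestion games $\mathsf{CLS}_{\mathbb R}$-complete? Is KKT complete for explicitly listed polynomials of constant degree? For second-order stationary points, whose exact complexity is also raised in [KPP26], $\mathsf{PLS}_{\mathbb R}$ is a natural class to try.

## A Omitted proofs

### A.1 Proofs from Section 2

*Proof of Lemma 2.1.* We use quantifier elimination with a bounded number of blocks [BPR06, Chapter 14]. It shows that $\Phi$ is equivalent to a Boolean combination of sign conditions on nonzero integer polynomials, whose degrees and coefficient lengths are at most $D=2^{\operatorname{poly}(s)}$.

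Take $T=2^M\ge(k+1)(D+1)$, and consider the region
$$\Omega=\{0<\epsilon_1\le2^{-T},\ \ 0<\epsilon_{j+1}\le\epsilon_j^T\text{ for all }j<k\}.$$
Order the monomials of one of the polynomials lexicographically by their exponents of $\epsilon_k,\dots,\epsilon_1$. On $\Omega$, the ratio of any other monomial to the first is at most $2^{-T}$. There are at most $(D+1)^k$ monomials, so the first term determines the sign.

Thus $\Phi$ has a constant truth value on $\Omega$. Either hypothesis makes it true somewhere in $\Omega$, and $\Omega$ contains the stated point. ∎

*Proof of Lemma 2.2.* We approximate the sign function by a scaled Newton iteration, a classical method (see [NF16]). Let
$$s_\mu(a)=\frac{2\mu a}{\mu^2+a^2}.$$
This function is odd, and satisfies $|s_\mu|\le1$ and $as_\mu'(a)=s_\mu(a)\,\frac{\mu^2-a^2}{\mu^2+a^2}$. For $\mu\le1$, it maps $[\mu^2,1]$ into $[\mu,1]$. Also, $1-s_1(a)\le(1-a)^2$.

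Let $\epsilon=2^{-2^k}$. Apply $s_\mu$ successively for $\mu=2^{-2^{k-1}},\dots,2^{-2},2^{-1}$, which maps $[\epsilon,1]$ into $[\frac12,1]$. Then apply $s_1$ another $k+1$ times. The composition $s$ is a rational circuit of size $O(k)$.

By the chain rule, $|s|\le1$ and $|as'(a)|\le1$ everywhere. For $\epsilon\le|a|\le1$, the input to the last step is within $\epsilon$ of $\pm1$. This gives $|s(a)-\operatorname{sign}a|\le\epsilon$ and $|as'(a)|\le2\epsilon$.

On $[-1,1]$, therefore, $a(1+s(a))/2$ is within $\epsilon$ of $a_+$. Likewise, $a^2(1+s(a))/2$ is within $2\epsilon$ of $a_+^2$, both in value and in derivative. Rescaling handles any bounded range.

By compactness, small enough errors at the gates produce any prescribed accuracy at the output, and keep all denominators nonzero. Since $\max$ and $\min$ can be expressed through $a_+$, this proves (a). It also approximates any smooth circuit, in value and gradient, by a rational circuit.

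For (b), compactness gives $\delta>0$ such that $O$ contains the stationary points of every function whose gradient is within $\delta$ of $\nabla f$. Take a rational circuit $\tilde f$ whose gradient is within $\delta/2$ of $\nabla f$. Tracking numerators and denominators gives $\tilde f=A/Q$, with arithmetic circuits $A,Q$ and $Q\neq0$ on $W$. Set
$$P(w,u)=(Q(w)u-A(w))^2+\epsilon u,$$
with $u$ in a large interval and $\epsilon$ small.

Stationarity in $u$ gives $u=\tilde f-\epsilon/(2Q^2)$. At this value, $\nabla_wP=\epsilon\nabla\big(\tilde f-\epsilon/(4Q^2)\big)$. For small $\epsilon$, the function in parentheses has gradient within $\delta$ of $\nabla f$. Hence $w\in O$. ∎

### A.2 Proof of Lemma 3.5

Let $\mathcal B_\rho$ be the closure of the set of centers for which $\rho$ is not good. This family is semialgebraic.

**Claim 1.** *Each $c_0\in Z$ lies outside $\mathcal B_\rho$ for all sufficiently small $\rho$.*

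We begin with an identity. Let $c(\rho)$ and $v(\rho)$ be $C^1$ curves. Suppose that $v(\rho)$ is stationary for the center $c(\rho)$ and radius $\rho$, and stays in one open face of the cube. Then $\langle\nabla R,v'\rangle=0$ and $\langle\nabla R,v\rangle=-\|\nabla R\|_1$, where $\nabla R$ is evaluated at $c+\rho v$. Hence
$$\frac{d}{d\rho}R(c+\rho v)=\langle\nabla R,c'\rangle-\|\nabla R\|_1 .\tag{5}$$

First we show that all small $\rho$ are good for $c_0$ itself. Otherwise, by semialgebraicity, no small $\rho$ is good. We can then choose a curve $v(\rho)$ as above, with $c\equiv c_0$ and $R(c_0+\rho v)>0$ for all small $\rho$. By (5), this value is nonincreasing in $\rho$. Yet it tends to zero as $\rho\to0$, a contradiction.

If the claim fails, there is thus an interval $J$ of radii that are good for $c_0$ and satisfy $c_0\in\mathcal B_\rho$. For $\delta,s>0$, let $J_{\delta,s}$ be the set of $\rho\in J$ for which $s$ is a stationary value at some center $c$ with $\|c-c_0\|_\infty\le\delta$.

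Fix $\rho\in J$ and $\delta>0$. There are centers tending to $c_0$ that have positive stationary values. These values tend to zero, because limits of stationary points are stationary and $\rho$ is good for $c_0$. By semialgebraicity, $\rho\in J_{\delta,s}$ for all small $s$. By dominated convergence, the measure of $J_{\delta,s}$ tends to $|J|$ as $s\to0$.

Choose witnesses $c$ and $v$ semialgebraically in $(\delta,s,\rho)$. For fixed $\delta$ and $s$, the set $J_{\delta,s}$ splits into at most $C$ points and intervals, where $C$ does not depend on $\delta$ or $s$. On each interval, the witnesses are $C^1$, the coordinates of $c$ are monotone, and $v$ stays in one open face.

The function $R$ has finitely many critical values, so $\nabla R\ne0$ on the level set $\{R=s\}$ for small $s$. Since $R(c+\rho v)\equiv s$ along each interval, (5) gives $\|c'\|_\infty\ge1$. Each monotone coordinate of $c$ varies by at most $2\delta$, so each interval has length at most $2N\delta$.

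Letting $s\to0$ gives $|J|\le2CN\delta$ for every $\delta>0$. This is impossible, and Claim 1 follows.

**Claim 2.** *If $Y\subseteq Z$ is compact and semialgebraic, with $\dim Y<k$, then $Y\cap\mathcal B_{\rho_1}\cap\dots\cap\mathcal B_{\rho_k}=\emptyset$ for $\rho_1\gg\dots\gg\rho_k$.*

We use induction on $k$. For $k=0$, the set $Y$ is empty. For $k>0$, define on $Y$ the semialgebraic function
$$r(c)=\sup\{r\le1:\ c\notin\mathcal B_\rho\text{ for all }0<\rho<r\}.$$
It is positive by Claim 1. It is continuous outside a compact semialgebraic set $Y'\subseteq Y$ with $\dim Y'<k-1$.

By induction, the compact set $Y\cap\mathcal B_{\rho_1}\cap\dots\cap\mathcal B_{\rho_{k-1}}$ avoids $Y'$. If it is nonempty, $r$ therefore has a positive minimum on it. Any smaller $\rho_k$ proves the claim.

Apply Claim 2 with $Y=Z$ and $k=N+1$. The closed set $\bigcap_i\mathcal B_{\rho_i}$ misses the compact set $Z$, so it also misses a $\delta$-neighborhood of $Z$. Lemma 2.1 constructs the radii and $\delta$. ∎

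### A.3 Proof of Lemma 3.8

Let $x=(x_i)_i$ list the team members' strategies, and let $u_j(x)$ be the adversary's multilinear utility from action $j$. Let $\operatorname{res}(x,z)$ be the maximum of zero, all regrets, and all violations of the simplex constraints. This is an algebraic circuit on a unit cube, and its zeros are the Nash equilibria.

Let $x$ range over a unit cube on which $|u_j|\le B$, and let $h\in[-B-2,B+1]$. For $\epsilon\le1$, minimize
$$f(x,h)=h+\frac1{2\epsilon}\sum_j(u_j(x)-h)_+^2+\frac1{2\epsilon}\sum_i(\langle\mathbf 1,x_i\rangle-1)^2 .$$
At a stationary point, put
$$z_j=\frac{(u_j-h)_+}\epsilon,\qquad \lambda_i=\frac{\langle\mathbf 1,x_i\rangle-1}\epsilon,\qquad G_i=\sum_jz_j\nabla_{x_i}u_j .$$

The derivative $\partial_hf=1-\sum_jz_j$ is negative at the lower endpoint and positive at the upper endpoint. Hence $\sum_jz_j=1$. In particular, $u_j\le h+\epsilon$ for all $j$, while $z_j>0$ implies $u_j>h$. So $z$ is a distribution supported on $\epsilon$-best responses.

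It follows that $\|G_i\|_\infty\le C$, for a constant $C$ independent of $\epsilon$. We have $\nabla_{x_i}f=G_i+\lambda_i\mathbf 1$. If $\lambda_i>C$, stationarity forces $x_i=0$. If $\lambda_i<-C$, it forces $x_i=\mathbf 1$. Each conclusion contradicts the sign of $\lambda_i$. Thus $|\langle\mathbf 1,x_i\rangle-1|\le C\epsilon$.

For every mixed strategy $x_i'$, stationarity also gives
$$\langle G_i,x_i'-x_i\rangle\ge\epsilon\lambda_i^2\ge0 .$$
As $\epsilon\to0$, every limit of the pairs $(x,z)$ is therefore a Nash equilibrium. By compactness, for small $\epsilon$ all stationary points satisfy $\operatorname{res}(x,z)<\gamma$. Proposition 3.6 applies with the single candidate $(x,\min(z,\mathbf 1))$. ∎
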